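\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title[Binomially many essential surfaces]{Binomially many essential surfaces in a hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an orientable hyperbolic 3-manifold $M$ of finite volume contains at most $\binom{\lfloor c\vol(M)\rfloor+n}{n}$ isotopy classes of essential surfaces with Euler characteristic at least $-n$, where $c$ is a universal constant. The surfaces may be disconnected or one-sided, and may have boundary. Apart from the value of $c$, the bound is best possible in both variables at once. For even $n$, it remains so for closed connected surfaces in alternating knot exteriors and in homology spheres.
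\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic 3-manifold of finite volume contains only finitely many essential surfaces of each Euler characteristic, up to isotopy. How large can this number be? The answer depends on the size of the surfaces and on the size of the manifold, and these two parameters have mostly been studied separately.

Suppose first that the manifold is fixed. Immersed surfaces then grow superexponentially in number with their genus \cite{KM, HRW}, but embedded ones are much rarer. For a broad class of manifolds, Dunfield, Garoufalidis and Rubinstein \cite{DGR} showed that the number of closed essential surfaces is eventually a quasi-polynomial in the Euler characteristic. For closed hyperbolic $M$ with $H_2(M;\mathbb{Z}/2)=0$, Ellefsen \cite{Ellefsen} recently identified the growth exponent with the dimension of the space of measured laminations.

Suppose instead that the Euler characteristic is at least $-n$, and that the manifold $M$ varies. Lackenby and Tsvietkova \cite[Theorem 1.1]{LT} bounded the number of orientable essential surfaces by $(c_1\vol(M))^{c_2n}$, for unspecified universal constants $c_1$ and $c_2$. This leaves open the true degree in the volume. Also, for fixed $M$ their bound is exponential in $n$, as is the finer one in their proof.

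We give a single bound that has the correct form in both parameters. Throughout, $M$ is a compact connected orientable 3-manifold whose interior has a complete hyperbolic metric of finite volume. Surfaces are compact and properly embedded, but need not be connected or orientable. A surface $F$ is \emph{incompressible} if, for each embedded disc $D$ with $D\cap F=\partial D$, the curve $\partial D$ bounds a disc in $F$. It is \emph{boundary-incompressible} if, for each embedded disc $D$ whose boundary is the union of two arcs $D\cap F$ and $D\cap\partial M$, the first arc cuts a disc off $F$. It is \emph{essential} if it has both properties and each component has negative Euler characteristic. For orientable surfaces in $M$, this is the usual notion. Let $s(M,n)$ be the number of isotopy classes of essential surfaces $F$ with $\chi(F)\geq -n$, the empty surface included.

\begin{theorem}\label{Thm:Main}
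There is a constant $c$ such that, for every orientable hyperbolic 3-manifold $M$ of finite volume and every integer $n\geq1$,
\[ s(M,n)\leq\binom{\lfloor c\vol(M)\rfloor+n}{n}. \]
\end{theorem}

In particular,
\[ s(M,n)\leq(1+c\vol(M))^{n} \qquad\text{and}\qquad s(M,n)\leq(1+n)^{c\vol(M)}. \]
The first inequality shows that one may take $c_2=1$ in \cite{LT}. The second is a polynomial bound in $n$ for every $M$, and shows that the growth exponents in \cite{DGR, Ellefsen} for such $M$ are at most linear in the volume. In contrast to \cite[Corollary 1.3]{LT}, one-sided surfaces are not required to be $\pi_1$-injective.

The next theorem shows that only the constant $c$ can be improved. Here $v_8=3.66\ldots$ is the volume of the regular ideal octahedron.

\begin{theorem}\label{Thm:Sharp}
\leavevmode
\begin{enumerate}
\item For each integer $k\geq1$, there is a hyperbolic 3-manifold $M$ of volume $kv_8$ such that $s(M,n)\geq\binom{k+n}{n}$ for all $n\geq 1$.
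\item Let $k\geq3$ be odd, and let $K$ be the alternating pretzel knot $P(3,\dots,3)$ with $3k$ columns. Let $M$ be the exterior of $K$, or the homology sphere given by $1/q$ surgery on $K$ for a sufficiently large $q$. Then $M$ is hyperbolic and $\vol(M)<31k$. For every $g\geq2$, it contains at least
\[ \binom{k-3+n}{n}, \qquad n=2g-2, \]
pairwise non-isotopic closed connected orientable essential surfaces of genus~$g$.
\end{enumerate}
\end{theorem}

Thus, for all $V\geq v_8$ and all $n\geq1$,
\[ \binom{\lfloor V/v_8\rfloor+n}{n}\ \leq\ \max_{\vol(M)\leq V}s(M,n)\ \leq\ \binom{\lfloor cV\rfloor+n}{n}. \]
We do not determine the best value of $c$. The value given by our proof is very large.

For links, the volume can be replaced by a quantity read from a diagram.

\begin{corollary}\label{Cor:Links}
There is an integer $c'$ such that, if $M$ is the exterior of a hyperbolic link having a diagram with $\tau$ twist regions, then $s(M,n)\leq\binom{c'\tau+n}{n}$.

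For fixed $g\geq2$, the largest number of isotopy classes of closed connected essential surfaces of genus $g$ in the exterior of a hyperbolic link with at most $x$ crossings has order exactly $x^{2g-2}$ as $x\to\infty$. The same holds among hyperbolic alternating knots.
\end{corollary}

For connected surfaces, growth that is faster than linear in the volume can only be caused by cusps and short geodesics.

\begin{theorem}\label{Thm:Thick}
For each $\epsilon>0$ there is a constant $c_\epsilon$ such that, if $M$ is closed and has no closed geodesic shorter than $\epsilon$, then $M$ contains at most $c_\epsilon^{\,n}\vol(M)$ isotopy classes of connected essential surfaces with Euler characteristic at least $-n$.
\end{theorem}

Theorems \ref{Thm:Main} and \ref{Thm:Thick} are proved in Section \ref{Sec:Conclusion}, and Theorem \ref{Thm:Sharp} and Corollary \ref{Cor:Links} in Section \ref{Sec:Sharp}.

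\subsection{Related work}

The closest work is \cite{LT}, and we keep its general plan: bound the area of a minimal representative, convert area into combinatorial data in the thick part, and then account for the thin part. The `fat part' of $M$ and the encoding of annuli by brackets are also taken from there. We do not use its thick triangulations or curvature estimates.

Polynomial bounds in the crossing number go back to Hass, Thompson and Tsvietkova \cite{HTT}. For a prime alternating link with $x$ crossings, they bound the number of closed incompressible surfaces of genus $g$ by $C_gx^{40g^2}$, and by $12x^3$ when $g=2$. Purcell and Tsvietkova \cite{PT} treat links that are alternating on more general surfaces. Those bounds have explicit constants and cover some non-hyperbolic manifolds. For hyperbolic links in $S^3$, Corollary \ref{Cor:Links} gives the exact exponent.

Several of our tools are versions of familiar ones. Decomposing the thick part into Voronoi cells is due to J{\o}rgensen and Thurston \cite{Thurston}; see Kobayashi and Rieck \cite{KR}. Approximating a surface by placing Voronoi centres on both sides of it is a common device in computational geometry. The averaging in Section \ref{Sec:Perturb} is in the spirit of the deformation theorem of Federer and Fleming \cite{FF}, and Section \ref{Sec:Consequences} is related to Thurston's bounded diameter lemma \cite{Thurston}. The surfaces in Theorem \ref{Thm:Sharp}(2) are tubed Conway spheres, of the kind studied by Menasco \cite{Menasco} and Oertel \cite{Oertel}, who also considered their behaviour under surgery. Basilio \cite{Basilio} counted such surfaces exactly for Montesinos knots with four tangles.

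\section{Overview of the proof}

In Section \ref{Sec:Decompose}, we divide a fat part of $M$ into $t=O(\vol(M))$ small polyhedra, each with boundedly many edges and neighbours. The rest of $M$ consists of solid tori and collars of the boundary. We describe a surface by its \emph{weights}, which are its numbers of intersections with the edges.

Let $F$ be essential, with $\chi(F)\geq-n$. In Section \ref{Sec:Minimal}, we replace it by a minimal surface, which has area at most $2\pi n$ in the fat part. It therefore comes near only $O(n)$ polyhedra. In Section \ref{Sec:Perturb}, a random perturbation of the edges shows that the total weight can be taken to be $O(n)$. This much would recover the bound in \cite{LT}. Two further facts are needed for the sharp bound.

The first controls the dependence on the volume. Tubes and cusps are convex, so the maximum principle forces each component of the minimal surface in the fat part to account for at least one unit of Euler characteristic (Section \ref{Sec:Consequences}). There are thus at most $n$ components. To locate one, we choose a starting polyhedron and then move only between neighbours. So just $n$ of our choices range over the whole manifold.

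The second controls the dependence on $n$. The weights determine the curves in which $F$ meets the boundary tori of the fat part, but there are exponentially many ways to join these by annuli. However, an annulus that is parallel into a torus across a region with no vertices can be removed, and this raises no weight. Once this has been done, each family of combinatorially parallel curves is described by two integers (Section \ref{Sec:Thin}). There are $O(\min\{t,n\})$ families.

We carry out the count in Section \ref{Sec:Conclusion}, and construct the examples in Section \ref{Sec:Sharp}. We pass freely between the smooth and piecewise linear categories.

\section{Decomposing a fat part of the 3-manifold}\label{Sec:Decompose}

\subsection{The fat part and its collar}

Let $M_{(0,\mu)}$ be the set of points lying on a homotopically non-trivial loop of length less than $\mu$. For $\mu\leq0.1$, it is a disjoint union of cusps and round tubes about closed geodesics \cite{Meyerhoff}. Fix $0<\mu\leq1/20$ and put $r=\mu/100$. A \emph{constant} will mean a number depending only on $\mu$. For Theorem \ref{Thm:Main}, we take $\mu=1/20$.

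Following \cite{LT}, let $N$ be obtained from $\mathrm{int}(M)$ by deleting the cusps of $M_{(0,\mu)}$ and those tubes of $M_{(0,\mu)}$ whose cores are shorter than $\mu/2$. The injectivity radius of $M$ is at least $\mu/4=25r$ at each point of $N$. Let $\rho$ be the signed distance from $\partial N$, positive inside $N$. If $\partial N$ is empty, set $\rho=\infty$.

The length of the shortest non-trivial loop through a point is a $2$-Lipschitz function of the point. So each deleted tube has radius greater than $\mu/4$, and the $\mu/2$-neighbourhoods of the deleted components lie in distinct components of $M_{(0,2\mu)}$. Hence $\{|\rho|<25r\}$ is a product neighbourhood of $\partial N$. It is foliated by geodesics normal to $\partial N$, along which $\rho$ is arc length. For $0\leq z<25r$, the set $\{\rho\leq-z\}$ is a disjoint union of round tubes and cusps.

\subsection{Voronoi cells}

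Choose maximal $(r/10)$-separated subsets
\[ \calX^+\subset\{\rho\geq r\},\qquad \calX^-\subset\{\rho=-r\}, \]
and put $\calX=\calX^+\cup\calX^-$ and $t=|\calX^+|$. The \emph{cell} of $x\in\calX^+$ is the set of points at least as close to $x$ as to any other point of $\calX$. Let $N'$ be the union of these $t$ cells.

\begin{proposition}\label{Prop:Cells}
The cell of $x\in\calX^+$ is a convex polyhedron contained in $B(x,2r)$. The set $N'$ lies in $\{\rho>-r\}$ and is ambient isotopic to $N$.
\end{proposition}

\begin{proof}
This is clear if $\partial N$ is empty. Otherwise, $N'=\{h\geq0\}$, where $h(y)=d(y,\calX^-)-d(y,\calX^+)$. When $|\rho(y)|\leq r$, we have
\begin{equation}\label{Eq:Distance}
r\mp\rho(y)\ \leq\ d(y,\calX^\pm)\ \leq\ r\mp\rho(y)+r/10,
\end{equation}
and so $|h(y)-2\rho(y)|\leq r/10$. When $\rho(y)\geq r$, clearly $h(y)>0$. When $\rho(y)\leq-r$, a shortest path from $y$ to $\calX^+$ passes within $r/10$ of $\calX^-$ while still at least $2r$ from its end, so $h(y)<0$. Thus $h$ has the sign of $\rho$ wherever $|\rho|>r/20$.

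It follows that $N'\subset\{\rho\geq-r/20\}$, and that the cell of $x$ lies in $B(x,2r)$. It is therefore an embedded copy of a Voronoi polyhedron for the preimage of $\calX$ in $\mathbb{H}^3$.

We claim that $h$ increases strictly with $\rho$ along each normal geodesic in $\{|\rho|\leq r/10\}$. Let $y$ be a point there, and let $x$ be a nearest point of $\calX^+$. Then $d(y,x)\leq1.2r$ by \eqref{Eq:Distance}. Let $y'$ be the point on the same normal geodesic with $\rho(y')=\rho(y)-r$. Then $d(y',x)\geq1.9r$. Since $r\leq1/2000$, we have $\cosh(1.9r)>\cosh(r)\cosh(1.2r)$. By the cosine rule, the angle at $y$ between $y'$ and $x$ is obtuse. So moving $y$ in the direction of increasing $\rho$ strictly decreases $d(y,\calX^+)$. The symmetric argument shows that it strictly increases $d(y,\calX^-)$. This proves the claim.

Hence $\{h=0\}$ is the graph of a continuous function over $\partial N$ in the product neighbourhood, and $N'$ is isotopic to $N$.
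\end{proof}

Divide each face of each cell into triangles, using diagonals. Let $Y$ be the simplicial 2-complex formed by these triangles. The terms \emph{vertex}, \emph{edge} and \emph{triangle} will refer to $Y$ until Section \ref{Sec:Sharp}. The complex $Y$ divides $M$ into \emph{pieces}: the cells, and the components of $\mathrm{cl}(M-N')$. We call the latter \emph{thin pieces}. Each thin piece is a solid torus or a collar of a component of $\partial M$.

The balls of radius $r/20$ about the points of $\calX$ are embedded and disjoint. By comparing volumes, we obtain an integer constant $C_1$ such that:
\begin{itemize}
\item $t\leq C_1\vol(M)$;
\item each ball of radius $10r$ contains at most $C_1$ points of $\calX$;
\item each cell contains at most $C_1$ edges and at most $C_1$ vertices.
\end{itemize}
For the last property, note that each face of the cell of $x$ is determined by a point of $\calX$ within $4r$ of $x$.

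Let $\Gamma$ be the graph on $\calX^+$ in which two points are adjacent when they are less than $10r$ apart. Its valence is at most $C_1$. By the \emph{components} of a subset of $\calX^+$, we mean those of the subgraph that it spans.

\section{Minimal representatives}\label{Sec:Minimal}

\subsection{Background}

Since our surfaces need not be $\pi_1$-injective, we record the following standard substitute.

\begin{lemma}\label{Lem:Disc}
Let $G$ be an incompressible surface in a 3-manifold. Let $D$ be an embedded disc with $\partial D\subset G$ that is transverse to $G$, including along $\partial D$. Then $\partial D$ bounds a disc in $G$. In particular, each component of $G$ is incompressible.
\end{lemma}

\begin{proof}
We use induction on the number of circles of $\mathrm{int}(D)\cap G$. If there are none, this is the definition. Otherwise, a circle that is innermost in $D$ bounds a disc $E$ in $G$. If $\partial D\subset E$, we are done. If not, take a circle of $D\cap E$ that is innermost in $E$. Replace the disc that it bounds in $D$ by a push-off of the disc that it bounds in $E$. This reduces the number of circles.
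\end{proof}

It follows that the boundary curves of an essential surface are essential in $\partial M$, and that none of its components lies in a ball.

We use the existence theorem for least area surfaces in an isotopy class. It is due to Meeks, Simon and Yau \cite{MSY} and to Hass and Scott \cite[Theorem 5.1 and Section 6]{HS}. The hypothesis on the boundary is a case of the `sufficient convexity' of Meeks and Yau \cite{MY}, and the statements about contact with the boundary come from the maximum principle.

\begin{theorem}\label{Thm:Existence}
Let $Q$ be a compact orientable irreducible Riemannian 3-manifold whose boundary, if any, consists of minimal faces meeting at interior angles less than $\pi$. Let $G$ be a connected incompressible surface in $Q$, one-sided or two-sided, with $\chi(G)<0$.
\begin{enumerate}
\item Suppose that $G$ is closed and $\partial Q$ is smooth. Then $G$ is isotopic to a minimal surface in $\mathrm{int}(Q)$, or is parallel to a component of $\partial Q$, or is isotopic to the boundary of a regular neighbourhood of a one-sided minimal surface embedded in $\mathrm{int}(Q)$.
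\item Suppose that $\partial G$ is non-empty, smooth and disjoint from the corners. Then $G$ is isotopic, fixing $\partial G$, to a smoothly embedded minimal surface. This either lies in a face of $\partial Q$, or is properly embedded and transverse to $\partial Q$.
\end{enumerate}
\end{theorem}

\subsection{Flattening the cusps}

To work in a compact manifold, we make a standard change of metric. On each cusp, the metric is $dz^2+e^{-2z}g_T$, where $z=-\rho$ and $g_T$ is flat. Replace $e^{-z}$ by a smooth positive convex function $\psi(z)$ that equals $e^{-z}$ for $z\leq1$ and is constant for $z\geq2$. The new metric on $\mathrm{int}(M)$ is complete. Its sectional curvatures in the cusps lie between $-\psi''/\psi$ and $-(\psi'/\psi)^2$, so it is non-positively curved. We identify $M$ with $\{\rho\geq-3\}$, which has flat totally geodesic boundary. The metric is unchanged on $\{\rho>-1\}$, and this set contains all the metric balls used below.

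\begin{proposition}\label{Prop:Minimal}
Let $F$ be an essential surface in $M$. There is a minimal immersion $f\colon F\to M$ that sends $\partial F$ to closed geodesics in $\partial M$, and that is a $C^1$ limit of proper embeddings isotopic to the inclusion. Moreover,
\begin{equation}\label{Eq:Area}
\area\big(f^{-1}\{\rho>-1\}\big)\leq2\pi|\chi(F)|.
\end{equation}
\end{proposition}

\begin{proof}
Isotope $\partial F$ to be geodesic. We treat the components one at a time: first the closed one-sided ones, then the closed two-sided ones, and finally those with boundary. At each stage, cut $M$ along the minimal surfaces found so far, and let $Q$ be the resulting manifold that contains the next component $G$. None of the cutting surfaces lies in a ball, so $Q$ is irreducible. Apply Theorem \ref{Thm:Existence}, and carry the untreated components along by the ambient isotopy.

If $G$ has boundary, it cannot move into a face, because a subsurface of a torus with essential boundary curves has zero Euler characteristic. If $G$ becomes a properly embedded minimal surface, we define $f|G$ accordingly. In the remaining cases, $G$ is closed and two-sided, and cuts off from $Q$ an $I$-bundle neighbourhood of a minimal surface $\Sigma$. Any untreated component in this $I$-bundle is closed, two-sided and incompressible, and is therefore parallel to $G$ \cite[Sections 3 and 4]{Waldhausen}. We let $f$ map $G$ and these parallel components to $\Sigma$ by the bundle projection. This defines $f$, and separating coincident sheets gives the required embeddings.

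By the Gauss equation, the induced metric on $F$ has curvature at most $0$ everywhere, and at most $-1$ on $f^{-1}\{\rho>-1\}$. Its boundary is geodesic. So \eqref{Eq:Area} follows from the Gauss--Bonnet theorem.
\end{proof}

\section{Consequences of minimality and convexity}\label{Sec:Consequences}

In this section and the next, $F$ is an essential surface with $\chi(F)\geq-n$, and $f$ is given by Proposition \ref{Prop:Minimal}. Choose $z\in(2r,3r)$ so that $f$ is transverse to $\{\rho=-z\}$, and put
\[ N^+=\{\rho\geq-z\},\qquad Z=\{\rho\leq-z\}. \]

\begin{lemma}\label{Lem:Convex}
Let $E\subset F$ be a subsurface with $f(\partial E)\subset Z$. Suppose that $E$ is a disc, or is an annulus or M\"obius band whose boundary curves are homotopically non-trivial in $M$. Then $f(E)\subset Z$.
\end{lemma}

\begin{proof}
We work in the universal cover of the complete non-positively curved manifold constructed above. Each component of the preimage $\tilde Z$ of $Z$ is closed and locally convex, and hence convex. A non-trivial element of $\pi_1(M)$ preserves at most one of these components, since such a component is determined by the axis or parabolic fixed point of the element.

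Lift $f|E$ to the universal cover $\tilde E$ of $E$. If $E$ is a disc, then $\partial\tilde E$ maps into a single component $Z_0$ of $\tilde Z$. Otherwise, the image $\Lambda$ of $\pi_1(E)$ in $\pi_1(M)$ is infinite cyclic. Each component of $\partial\tilde E$ maps into a component of $\tilde Z$ that is preserved by a non-trivial element of $\Lambda$. Any two such elements have a common non-trivial power. So again $\partial\tilde E$ maps into a single component $Z_0$, and this is $\Lambda$-invariant.

The distance from $Z_0$ is a convex function, so its composition with the lift of $f$ is subharmonic. This composition descends to the compact surface $E$ and vanishes on $\partial E$. By the maximum principle, it vanishes identically.
\end{proof}

\begin{proposition}\label{Prop:Components}
The surface $f^{-1}(N^+)$ has at most $n$ components.
\end{proposition}

\begin{proof}
Let $\gamma$ be a curve of $f^{-1}(\partial N^+)$ that is null-homotopic in $M$. For an embedding close to $f$, the corresponding curve is embedded in $\partial N^+$. It is inessential there, or is a meridian of a tube. So it bounds an embedded disc, which we may take to start out along $\partial N^+$. By Lemma \ref{Lem:Disc}, $\gamma$ bounds a disc in $F$. By Lemma \ref{Lem:Convex} and transversality, this disc is a component of $f^{-1}(Z)$.

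For each component $S$ of $f^{-1}(N^+)$, let $\hat S$ be the union of $S$ and the adjacent disc components of $f^{-1}(Z)$. We have just shown that every boundary curve of $\hat S$ is homotopically non-trivial in $M$. So $\hat S$ is not a disc. It is not an annulus or M\"obius band, by Lemma \ref{Lem:Convex}. If it is closed, it is a component of $F$. Hence $\chi(\hat S)\leq-1$.

Now $F$ is obtained by gluing, along circles, the surfaces $\hat S$ and the components of $f^{-1}(Z)$ other than discs. The latter have non-positive Euler characteristic. Therefore $-n\leq\chi(F)\leq\sum_S\chi(\hat S)$, which gives the result.
\end{proof}

Let $\calS$ be the set of $x\in\calX^+$ such that $B(x,5r)$ meets $f(F)\cap N^+$.

\begin{corollary}\label{Cor:Support}
The set $\calS$ has at most $2C_1n/r^2$ elements and at most $n$ components. If $N=M$ and $F$ is connected, then $\calS$ is connected.
\end{corollary}

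\begin{proof}
The open balls $B(x,5r)$, for $x\in\calX^+$, cover $N^+$. Those that meet a given connected subset of $N^+$ have centres spanning a connected subgraph of $\Gamma$. So $\calS$ has no more components than $f^{-1}(N^+)$ does.

For $x\in\calS$, the ball $B(x,6r)$ contains an embedded ball of radius $r$ centred on $f(F)$. By the monotonicity formula for minimal surfaces in $\mathbb{H}^3$ \cite{Anderson}, the area of $f^{-1}(B(x,6r))$ is at least $\pi r^2$. No point lies in more than $C_1$ of these balls. So \eqref{Eq:Area} gives $\pi r^2|\calS|\leq2\pi C_1n$.
\end{proof}

\section{Perturbing the edges}\label{Sec:Perturb}

A surface $G$ is in \emph{general position} if it misses the vertices and is transverse to the edges and triangles. Its \emph{weight} on an edge $e$ is $w_G(e)=|G\cap e|$. We write $|w_G|$ for the sum of the weights.

\begin{proposition}\label{Prop:Weights}
There is an integer constant $C_2$ for which the following holds. For each essential surface $F$ with $\chi(F)\geq-n$, there are an isotopic surface $F_0$ in general position and a set $\calS\subset\calX^+$ such that:
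\begin{enumerate}
\item $\calS$ has at most $C_2n$ elements and at most $n$ components;
\item each edge that meets $F_0$ lies in the cell of some point of $\calS$;
\item $|w_{F_0}|\leq C_2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the set $\calS$ of Corollary \ref{Cor:Support}, so that (1) holds.

Fix three smooth vector fields on $\mathbb{H}^3$ that are supported in a ball of radius $3r$ and are orthonormal on the concentric ball of radius $2r$. For each $x\in\calX^+$, copy them isometrically to vector fields $\xi_{x,1},\xi_{x,2},\xi_{x,3}$ supported in $B(x,3r)$. For $u=(u_{x,i})\in[-\eta,\eta]^{3t}$, define
\[ \xi_u=\sum_{x,i}u_{x,i}\,\xi_{x,i},\qquad \phi_u(y)=\exp_y(\xi_u(y)). \]
At most $3C_1$ terms of the sum are non-zero at any point, so the $C^1$ norm of $\xi_u$ is at most a constant times $\eta$. We may therefore choose the constant $\eta>0$ so that each $\phi_u$ is a local diffeomorphism moving points by less than $r$. It is the identity near $\partial M$ and is homotopic to the identity, so it is a diffeomorphism. Scaling $u$ to zero gives an isotopy to the identity.

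Let $e$ be an edge in the cell of $x$, and put $F_x=f^{-1}(B(x,3r))$. Let $I_e(u)$ be the number of pairs $(y,p)\in e\times F$ with $\phi_u(y)=f(p)$. Any such $p$ lies in $F_x$. Fix all the coordinates of $u$ except for $v=(u_{x,1},u_{x,2},u_{x,3})$, and let $\zeta$ be the sum of the fixed terms of $\xi_u$. The equation $\phi_u(y)=f(p)$ is then equivalent to $v=\Psi(y,p)$, where $\Psi\colon e\times F_x\to\mathbb{R}^3$ has coordinates
\[ \Psi_i(y,p)=\big\langle\exp_y^{-1}(f(p))-\zeta(y),\ \xi_{x,i}(y)\big\rangle. \]
Here $\exp_y^{-1}$ is computed in the embedded convex ball $B(x,3r)$. With the induced metric on $F$, the derivative of $\Psi$ is bounded by a constant $\lambda$. The edge $e$ has length at most $4r$. So the area formula gives
\[ \int_{[-\eta,\eta]^3}I_e(u)\,dv\ \leq\ \int_{e\times F_x}|\det D\Psi|\ \leq\ 4r\lambda^3\area(F_x). \]
By Sard's theorem, almost every $v$ is a regular value of $\Psi$ and lies outside $\Psi(\partial e\times F_x)$. For such $v$, the map $f$ is transverse to $\phi_u(e)$ and misses its endpoints.

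Now integrate over the other coordinates and sum over the edges. By \eqref{Eq:Area}, the mean value of $\sum_eI_e(u)$ is at most
\[ \frac{4r\lambda^3}{(2\eta)^3}\,C_1\sum_{x\in\calX^+}\area(F_x)\ \leq\ \frac{4r\lambda^3}{(2\eta)^3}\,C_1^2\cdot2\pi n. \]
Choose $u$ for which the sum is at most its mean value and the transversality conditions hold for all edges. Let $f'$ be a generic embedding that is $C^1$ close to $f$ and isotopic to the inclusion. Then $F_0=\phi_u^{-1}(f'(F))$ is in general position and has weights $I_e(u)$. This gives (3).

Finally, if $e$ lies in the cell of $x$, then $\phi_u(e)\subset B(x,3r)\cap N^+$ by Proposition \ref{Prop:Cells}. So $I_e(u)>0$ implies that $x\in\calS$. This gives (2).
\end{proof}

\section{Recovering a surface from its weights}\label{Sec:Thin}

\subsection{Tight surfaces}

We now simplify the surface. To preserve Proposition \ref{Prop:Weights}(2), we must not increase the weight on any single edge.

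\begin{definition}\label{Def:Tight}
An essential surface $F$ in general position is \emph{tight} if:
\begin{enumerate}
\item it meets each triangle in arcs that join distinct edges;
\item $F\cap Q$ is incompressible in $Q$, for each piece $Q$;
\item for each thin piece $W$, no annulus component of $F\cap W$ is parallel in $W$ to an annulus in $\partial N'$ that contains no vertex.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lem:Tight}
Each essential surface $F_0$ in general position is isotopic to a tight surface $F$ with $w_F(e)\leq w_{F_0}(e)$ for every edge $e$.
\end{lemma}

\begin{proof}
Among the surfaces in general position that are isotopic to $F_0$ and satisfy these inequalities, choose $F$ to minimise $|w_F|$. Subject to this, minimise the number of closed curves in which $F$ meets the interiors of triangles.

Suppose that $D$ is a disc with $D\cap F=\partial D$. Then $\partial D$ bounds a disc $D'$ in $F$, and $D\cup D'$ bounds a ball. The interior of this ball misses $F$, since no component of $F$ lies in a ball. So $D'$ can be replaced by $D$, using an isotopy.

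If $F$ meets a triangle in a closed curve, apply this to an innermost disc in the triangle, and push the result off the triangle. If (2) fails, apply it to a compressing disc in the interior of the piece; in this case $D'$ must meet $Y$. Either move deletes part of $F\cap Y$ and adds nothing to it, contrary to minimality. If some arc in a triangle has both ends on one edge, an outermost such arc guides an isotopy that lowers the weight of that edge by two and changes no other weight. So (1) and (2) hold.

Suppose that (3) fails. Let $U\subset W$ be the product region between the annulus of $F\cap W$ and the annulus $A\subset\partial N'$. An edge that does not lie in $\partial N'$ can meet it only at vertices. Hence a small regular neighbourhood $U'$ of $U$ meets the edges only within $\partial N'$. By an isotopy supported in $U'$, push all of $F\cap U$ across $A$, so that afterwards $F\cap U'$ lies in $\mathrm{int}(N')$. This creates no intersections with edges. It removes those on $\partial A$, and there is at least one of these by (1). Again this contradicts minimality.
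\end{proof}

\subsection{Surfaces in a thin piece}

We need the classification of incompressible surfaces in a solid torus. The two-sided case is classical. For the one-sided case, see Rubinstein \cite{Rubinstein} and Frohman \cite{Frohman}, and also \cite[Section 3]{Bartolini}.

\begin{theorem}\label{Thm:SolidTorus}
A connected incompressible surface in a solid torus, other than a sphere, is a disc, a boundary-parallel annulus, or a one-sided surface with one boundary curve. In the last case, the curve is essential and not a meridian, and its slope determines the surface up to isotopy.
\end{theorem}

The curve in the last case is not a longitude either, since it is null-homologous mod $2$. Also, a solid torus cannot contain two disjoint one-sided surfaces. For each of them has a loop crossing it once and missing the other, whereas the first homology of the solid torus with $\mathbb{Z}/2$ coefficients has rank one.

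Let $F$ be tight and let $W$ be a thin piece. Put $T=W\cap N'$ and $G=F\cap W$. By Lemma \ref{Lem:Disc}, each curve of $G\cap T$ that is inessential in $T$ bounds a disc component of $G$. This disc is parallel into $T$, and we call it \emph{trivial}.

\begin{lemma}\label{Lem:Types}
Each component of $G$ is a trivial disc, an annulus parallel into $T$, or one of the following, which meet $T$ in a single essential curve:
\begin{enumerate}
\item a meridian disc or a one-sided surface, when $W$ is a solid torus;
\item a vertical annulus, when $W$ is a collar.
\end{enumerate}
\end{lemma}

\begin{proof}
For a solid torus, this is Theorem \ref{Thm:SolidTorus}. So let $W$ be a collar. Choose a vertical annulus $A$ in $W$ that misses $G\cap T$ and meets $\partial F$ minimally in $\partial M$. Subject to this, let $A\cap G$ have as few components as possible. The disc exchange of Lemma \ref{Lem:Disc} shows that each circle of $A\cap G$ is a core of $A$.

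Any arc of $A\cap G$ has both ends on $\partial M$. An outermost one cuts off a disc from $A$ that meets $\partial M$ in an arc $\beta$. It also cuts off a disc from $F$, meeting $\partial M$ in an arc $\beta'$, because $F$ is boundary-incompressible. Then $\beta\cup\beta'$ is null-homotopic in $M$, and hence in $\partial M$. This contradicts the minimality of $\partial A\cap\partial F$. So there are no arcs.

Cutting along $A$ turns $W$ into a solid torus, and $G$ into an incompressible surface whose essential boundary curves are longitudes. By Theorem \ref{Thm:SolidTorus}, each component of $G$ other than a trivial disc is thus a union of annuli. It is not a whole component of $F$, since its Euler characteristic is zero. So it is an incompressible annulus that meets $T$, and is therefore vertical or parallel into $T$.
\end{proof}

For each annulus of $G$ parallel into $T$, choose a product region between it and $T$. There is a choice only when $W$ is a solid torus and the curves are longitudes. In that case, we fix a point of $W-G$ and use the regions that miss it. Any two of the chosen regions are nested or disjoint. The intersection of a region with $T$ is the \emph{shadow} of its annulus. A component of type (1) or (2) cannot lie in a product region, because the core of the shadow is not null-homologous mod $2$ in that region.

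Choose a transverse direction for the essential curves of $G\cap T$. This orders them cyclically. Label the first boundary curve of each shadow with an opening bracket, and the last with a closing bracket. Label the curves of the components of types (1) and (2) with a dot.

\begin{lemma}\label{Lem:Labels}
The curves $G\cap T$ and their labels determine $G$, up to an isotopy of $W$ that fixes $T$.
\end{lemma}

\begin{proof}
Let $G'$ have the same curves and labels. Matching the brackets in the cyclic order recovers the shadows. Corresponding trivial discs and annuli of $G$ and $G'$ are therefore obtained by pushing the same subsurfaces of $T$ into $W$. Starting with the innermost ones, we can isotope them to coincide. Cut off the regions between them and $T$. This reduces us to the case where all the components are of type (1) or (2).

A system of meridian discs is determined by its boundary. A system of vertical annuli is determined by its curves on $T$, since the isotopy is allowed to move $\partial M$. In the remaining case, $G$ and $G'$ are connected and one-sided. Theorem \ref{Thm:SolidTorus} gives a homeomorphism $h$ of $W$, isotopic to the identity, with $h(G')=G$. Its restriction to $T$ is isotopic to the identity and preserves the essential curve $\partial G$. So it is isotopic to the identity through homeomorphisms that preserve this curve. After adjusting $h$ in a collar, we may thus assume that it fixes $T$ pointwise. Any such homeomorphism of a solid torus is isotopic to the identity relative to the boundary.
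\end{proof}

\subsection{Counting the labellings}

The essential curves of $G\cap T$ divide $T$ into annuli. A \emph{run} is a maximal sequence of consecutive curves such that the annuli between them contain no vertices. Since $T$ contains a vertex, each run is linearly ordered, and is followed by an annulus that contains a vertex. So there are no more runs than vertices on $T$.

\begin{lemma}\label{Lem:Runs}
The labels along a run consist of some closing brackets, then some dots, and then some opening brackets. Any of the three groups may be empty.
\end{lemma}

\begin{proof}
Shadows are nested or disjoint, and contain no dots. So an opening bracket is followed either by another opening bracket or by its own closing bracket. Within a run, the second possibility is excluded by Definition \ref{Def:Tight}(3). Similarly, within a run, a closing bracket can be preceded only by another closing bracket.
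\end{proof}

\begin{proposition}\label{Prop:Code}
Fix an assignment $w$ of weights to the edges, and put $\ell=\min\{|w|,C_1t\}$. The isotopy classes of tight surfaces $F$ with $w_F=w$ inject into the set of $2\ell$-tuples of non-negative integers with sum at most $|w|$.
\end{proposition}

\begin{proof}
By Definition \ref{Def:Tight}(1), the weights determine the arcs in each triangle. So after an isotopy preserving each simplex of $Y$, all these surfaces have the same intersection with $Y$. Fix the transverse directions on the tori of $\partial N'$, and an ordering of all the runs. There are at most $C_1t$ vertices. There are at most $|w|$ curves on $\partial N'$, since each meets an edge. Hence there are at most $\ell$ runs.

Choose one of these surfaces in each isotopy class. For each run, record its numbers of closing and opening brackets, and pad the list with zeros. The sum is at most $|w|$. By Lemmas \ref{Lem:Runs} and \ref{Lem:Labels}, the list determines the surface in each thin piece, up to an isotopy fixing $Y$. In a cell, the surface is incompressible. It therefore consists of discs, and these are determined by their boundaries.
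\end{proof}

\section{Conclusion of the proof}\label{Sec:Conclusion}

We need two elementary counting lemmas. Put $m=\min\{t,n\}$.

\begin{lemma}\label{Lem:Subsets}
The number of subsets of $\calX^+$ with at most $j$ elements and at most $n$ components is at most $\binom{t+n}{n}2^{C_1j}$. At most $t\,2^{C_1j}$ of them are non-empty and connected.
\end{lemma}

\begin{proof}
Choose one point in each component. There are at most $\sum_{i\leq n}\binom ti\leq\binom{t+n}{n}$ possibilities for this set of points, and at most $t$ in the connected case. Starting from these points, explore the subset in a fixed order, asking of each neighbour of each element found whether it belongs to the subset. At most $C_1j$ questions are asked, and the answers determine the subset.
\end{proof}

\begin{lemma}\label{Lem:Binomial}
If $L>0$ and $C\geq e^{6L}$ is an integer, then
\[ \binom{t+n}{n}\Big(\frac{4en}{m}\Big)^{Lm}\leq\binom{Ct+n}{n}. \]
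\end{lemma}

\begin{proof}
By convexity, $1+(C-1)x\geq C^x$ for $x\in[0,1]$. Since $t\geq m$, this gives
\[ \binom{Ct+n}{n}\Big/\binom{t+n}{n}=\prod_{i=1}^n\Big(1+(C-1)\frac{t}{t+i}\Big)\geq\prod_{i=1}^nC^{m/(m+i)}. \]
Also $\sum_{i=1}^n\frac1{m+i}\geq\log\big(1+\frac n{m+1}\big)\geq\log\big(1+\frac n{2m}\big)$. So the ratio is at least $(1+n/2m)^{6Lm}$. Finally, $(1+y/2)^6\geq4ey$ for all $y\geq1$, since this holds at $y=1$ and $(1+y/2)^6/y$ is increasing for $y\geq1$. Take $y=n/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Proposition \ref{Prop:Weights} and Lemma \ref{Lem:Tight}, each isotopy class counted by $s(M,n)$ has a tight representative with total weight at most $C_2n$, whose weights are supported on the cells of a set $\calS$. This set has at most $n$ components, and at most $\min\{t,C_2n\}\leq C_2m$ elements. Put $L=3C_1C_2$. By Lemma \ref{Lem:Subsets}, there are at most $\binom{t+n}{n}2^{Lm}$ possibilities for $\calS$.

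Fix $\calS$. The weights form a list of at most $C_1C_2m$ non-negative integers, with sum at most $C_2n$. By Proposition \ref{Prop:Code}, the isotopy class is then determined by a second list, again with sum at most $C_2n$, and with length at most $2\min\{C_2n,C_1t\}\leq2C_1C_2m$. Together, and padded with zeros, they form a list of $Lm$ non-negative integers with sum at most $Ln$. Therefore
\[ s(M,n)\ \leq\ \binom{t+n}{n}2^{Lm}\binom{Ln+Lm}{Lm}\ \leq\ \binom{t+n}{n}\Big(\frac{4en}{m}\Big)^{Lm}. \]
Here we have used $\binom ab\leq(ea/b)^b$ and $m\leq n$. By Lemma \ref{Lem:Binomial}, this is at most $\binom{Ct+n}{n}$, where $C=\lceil e^{6L}\rceil$. Since $t\leq C_1\vol(M)$, the theorem holds with $c=CC_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Thick}]
Take $\mu=\min\{\epsilon,1/20\}$, so that $N=M$ and the constants depend only on $\epsilon$. For a connected surface, the set $\calS$ is connected, by Corollary \ref{Cor:Support}. The count above now gives at most
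\[ t\,2^{Lm}\binom{Ln+Lm}{Lm}\leq C_1\vol(M)\,2^{3Ln} \]
isotopy classes.
\end{proof}

\section{Sharpness of the bound}\label{Sec:Sharp}

\subsection{Disjoint pairs of pants}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}(1)]
The exterior of the Whitehead link has volume $v_8$. One component of the link bounds a disc that is punctured twice by the other. This gives a non-separating essential pair of pants, which may be taken to be totally geodesic by a theorem of Adams \cite{Adams}. Let $M$ be the $k$-fold cyclic cover dual to it. Then $M$ contains $k$ disjoint totally geodesic pairs of pants. No two are isotopic, since a totally geodesic surface of finite area is determined by the limit set of its fundamental group. By taking parallel copies, at most $n$ in total, we obtain $\binom{k+n}{n}$ isotopy classes.
\end{proof}

\subsection{Pretzel knots}

Let $k\geq3$ be odd and let $K$ be as in Theorem \ref{Thm:Sharp}(2). Draw its $3k$ columns, each with three crossings, cyclically around an unknotted axis $J$. Two strands of $K$ cross each gap between consecutive columns.

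Recall that a \emph{3-colouring} of $K$ is a homomorphism from its group to the symmetric group $S_3$ that sends meridians to transpositions. Three half twists return each pair of colours to itself. Hence we obtain a 3-colouring by choosing an arbitrary colour for each gap, and giving it to both strands there. So the knot group has at least $3^{3k}$ homomorphisms to $S_3$, whereas a group with two generators has at most $36$. In particular, $K$ is not a torus knot. Its diagram is reduced, prime and alternating, so $K$ is hyperbolic by Menasco's theorem \cite{Menasco}.

A hyperbolic link having a diagram with $\tau$ twist regions has volume at most $10v_3(\tau-1)$, where $v_3=1.0149\ldots$, by the appendix of Agol and D.~Thurston to \cite{Lackenby}. So $K$ has volume less than $31k$. Let $M_q$ be the result of $1/q$ surgery on $K$, with $q\geq1$. For large $q$, it is hyperbolic and has smaller volume than $K$ \cite{Thurston}.

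Through every third gap, take a disc bounded by $J$ that meets $K$ in two points. These discs have disjoint interiors; call them $D_1,\dots,D_k$ in cyclic order. Both strands of a column run from one side of it to the other, and they exchange the top and bottom positions. As the number of columns is odd, $K$ crosses the discs in the order $D_1,\dots,D_k,D_1,\dots,D_k$, always in the same direction.

Let $V_1$ be a regular neighbourhood of $J$, and let $V_2$ be the surgery solid torus in $M_q$. The part of $D_i$ outside the neighbourhoods of $J$ and $K$ is a pair of pants $P_i$. Put
\[ H=V_1\cup V_2\cup\bigcup_{i=1}^k\big(P_i\times[-1,1]\big)\subset M_q. \]
We call the components of $\partial P_i\times[-1,1]$ the \emph{attaching annuli}. Each winds once along $V_1$ or $q$ times along $V_2$, so each is $\pi_1$-injective on both of its sides. The closure of $M_q-H$ has components $B_1,\dots,B_k$. Here $B_i$ is the exterior of the three-column tangle between $D_i$ and $D_{i+1}$, with indices taken mod $k$. Its boundary has genus two. Let $E$ be obtained from $M_q$ by deleting a thin open neighbourhood of the core of $V_2$. It is a copy of the exterior of $K$, with each $B_i$ in its interior.

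\begin{lemma}\label{Lem:Tangle}
The surface $\partial B_i$ is $\pi_1$-injective in $B_i$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the image of $\pi_1(B_i)$ in $\pi_1(E)$. It is generated by the Wirtinger meridians of the tangle. The tangle meets four gaps, and these can be coloured independently. So $\Lambda$ has at least $81$ homomorphisms to $S_3$, and cannot be generated by two elements. Now give these four gaps the same colour, and some other gap a different one. The resulting homomorphism maps $\pi_1(E)$ onto $S_3$, but does not map $\Lambda$ onto $S_3$. So $\Lambda\neq\pi_1(E)$.

If the lemma fails, the loop theorem gives a compressing disc in $B_i$. Cutting along it yields either one or two manifolds, each bounded by a single torus. Let $X$ be such a manifold. Its boundary is not parallel to $\partial E$, because $\Lambda\neq\pi_1(E)$. Since $E$ is hyperbolic, $\partial X$ is compressible in $E$, and so $X$ is a solid torus or lies in a ball. In both cases, $\pi_1(X)$ has cyclic image in $\pi_1(E)$. Whether or not the disc separates $B_i$, it follows that $\Lambda$ is generated by two elements. This is a contradiction.
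\end{proof}

A closed connected surface $F\subset H$ is \emph{standard} if it is a union of surfaces $P_i\times\{\mathrm{point}\}$ and annuli properly embedded in $V_1\cup V_2$, and the two boundary curves of each annulus lie in different attaching annuli. Let $\nu(F)\in\mathbb{Z}^k$ record how many copies of each $P_i$ it contains. For example, $\partial B_i$ is parallel in $H$ to a standard surface with one copy each of $P_i$ and $P_{i+1}$.

\begin{lemma}\label{Lem:Standard}
Standard surfaces are $\pi_1$-injective in $H$. If $F$ and $F'$ are standard, and $\pi_1(F)$ is conjugate in $\pi_1(H)$ to a subgroup of $\pi_1(F')$, then this subgroup has finite index $j$, and $\nu(F)=j\,\nu(F')$.
\end{lemma}

\begin{proof}
Let $\calT$ be the tree dual to the lifts of the attaching annuli in the universal cover of $H$. Let $\calT_F$ be the tree dual to the lifts of the boundary curves of the pairs of pants in the universal cover of $F$. The inclusion induces an equivariant map $\calT_F\to\calT$. At a vertex corresponding to a pair of pants, it is bijective on incident edges. At a vertex corresponding to an annulus, the two incident edges have distinct images, because $F$ is standard. A locally injective map of trees is injective. Hence any element of the kernel of $\pi_1(F)\to\pi_1(H)$ acts trivially on $\calT_F$. It therefore lies in the group of a pair of pants, and this group injects into $\pi_1(H)$. So the kernel is trivial.

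Regard $\calT_F$ as a subtree of $\calT$. It has no leaves, and $\pi_1(F)$ acts on it cocompactly. So it is the unique minimal subtree invariant under $\pi_1(F)$, or under any finite index subgroup. After conjugating, suppose that $\pi_1(F)\leq\pi_1(F')$. The index $j$ is finite, since both are closed surface groups. Hence $\calT_F=\calT_{F'}$. In either group, the stabiliser of a vertex of this tree that corresponds to $P_i$ is its full stabiliser in $\pi_1(H)$. So each $\pi_1(F')$-orbit of such vertices is the union of exactly $j$ orbits of $\pi_1(F)$. These orbits are what $\nu(F')$ and $\nu(F)$ count.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}(2)]
We have already checked hyperbolicity and the volume bound. Let $n=2g-2$, and consider sequences
\begin{equation}\label{Eq:Sequences}
1\leq i_1\leq i_2\leq\dots\leq i_n\leq k\qquad\text{with}\qquad i_1<i_2,\quad i_{n/2}<i_{n/2+1}.
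\end{equation}
There are $\binom{k-3+n}{n}$ of them when $n\geq4$, and $\binom k2$ when $n=2$.

Given such a sequence, take disjoint pairs of pants $Q_1,\dots,Q_n$, in this order around $J$, where $Q_a$ is a copy of $P_{i_a}$. They meet $\partial V_1$ in $n$ curves, indexed cyclically by $\mathbb{Z}/n$. They meet $\partial V_2$ in $2n$ curves, indexed cyclically by $\mathbb{Z}/2n$, so that curves $a$ and $n+a$ belong to $Q_a$. For each $a$, join curve $a$ to curve $1-a$ by an annulus in $V_1$, and join curve $a$ to curve $3-a$ by an annulus in $V_2$. Each pairing is a reflection of the cyclic order with no fixed curve. So the annuli can be taken to be disjoint and nested, within collars of $\partial V_1$ and $\partial V_2$. The result is a closed surface $F\subset H\cap E$ with $\chi(F)=-n$.

The maps $a\mapsto1-a$ and $a\mapsto3-a$ generate a transitive group of permutations of $\mathbb{Z}/n$, so $F$ is connected. It lies in a knot exterior, so it is orientable, of genus $g$.

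We check that $F$ is standard. Each annulus in $V_1$ joins one of $Q_1,\dots,Q_{n/2}$ to one of $Q_{n/2+1},\dots,Q_n$. These are copies of different $P_i$, since $i_{n/2}<i_{n/2+1}$. In $V_2$, the pairs $\{1,2\}$ and $\{n+1,n+2\}$ join copies of $P_{i_1}$ and $P_{i_2}$, and $i_1<i_2$. Every other pair has one curve in $\{3,\dots,n\}$ and one in $\{n+3,\dots,2n\}$. These arise on different circuits of $K$ around $J$, so they too lie in different attaching annuli.

By Lemmas \ref{Lem:Tangle} and \ref{Lem:Standard}, each $\partial B_i$ is $\pi_1$-injective on both sides. So these surfaces split $\pi_1(M_q)$ as a graph of groups, with $\pi_1(H)$ as a vertex group. Hence $F$ is $\pi_1$-injective, and therefore essential, both in $M_q$ and in $E$.

It remains to distinguish the surfaces, and it is enough to do so in $M_q$. Call $F$ \emph{exceptional} if $\pi_1(F)$ is conjugate in $\pi_1(H)$ into some $\pi_1(\partial B_i)$. Suppose that $F$ is not exceptional, and is isotopic in $M_q$ to another of our surfaces $F'$. Then $\pi_1(F)$ fixes only one vertex in the Bass--Serre tree of the splitting of $\pi_1(M_q)$. So an element conjugating it to $\pi_1(F')$ must lie in $\pi_1(H)$. By Lemma \ref{Lem:Standard}, $\nu(F)=\nu(F')$, and the two sequences are equal.

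If $F$ is exceptional, then by Lemma \ref{Lem:Standard} it consists of $j$ copies of each of $P_i$ and $P_{i+1}$, together with annuli, for some $i$ and $j$. Since $i_1$ occurs only once in \eqref{Eq:Sequences}, we have $j=1$ and $n=2$. This proves the theorem for $n\geq4$. When $n=2$, at most $k$ sequences give exceptional surfaces. If there are any, they provide at least one further isotopy class. So there are at least $\binom k2-k+1=\binom{k-1}{2}$ classes, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Links}]
The first statement follows from Theorem \ref{Thm:Main} and the inequality $\vol(M)\leq10v_3(\tau-1)$ quoted above, with $c'=\lceil10v_3c\rceil$. A diagram has no more twist regions than crossings, so taking $n=2g-2$ gives the upper bound $(c'x+1)^{2g-2}$. The knot in Theorem \ref{Thm:Sharp}(2) has an alternating diagram with $9k$ crossings. Taking $k$ to be the largest odd integer with $9k\leq x$ gives a lower bound of the same order.
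\end{proof}

\end{document}
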